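\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ord}{{\rm ord}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\begin{document}
\title{A b-stable Fano manifold without a K\"ahler-Einstein metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{D1} Donaldson defined b-stability and conjectured that, for a Fano manifold with finite automorphism group, it is equivalent to the existence of a K\"ahler-Einstein metric. Theorem 1 of that paper, whose proof is outlined there, deduces existence from b-stability under two further assumptions: the dimension is three, and there are K\"ahler metrics $\omega_i$ with ${\rm Ric}(\omega_i)-\omega_i\rightarrow 0$ in $C^\infty$. Our purpose is to decide how far these assumptions are needed. The answer has two parts.
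\begin{itemize}
\item The first assumption can be removed and the second can be weakened to K-semistability. It is then enough to test b-stability at one explicit multiplicity.
\item The two assumptions cannot both be removed. The conjecture is false.
\end{itemize}
The second statement is the main result.

\begin{thm}
There are Fano manifolds with finite automorphism group which are b-stable at every multiplicity but are not K-semistable. In particular they have no K\"ahler-Einstein metric.
\end{thm}

\begin{thm}
Put $m(n)=2n(n+1)\,(n+2)!\,\big((n+1)^n\big)!$. Let $X$ be a K-semistable Fano manifold of dimension $n$ which is b-stable at some multiplicity divisible by $m(n)$. Then $X$ has a K\"ahler-Einstein metric.
\end{thm}

The existence of the metrics $\omega_i$ implies K-semistability by \cite{D3}, so Theorem 2 contains Theorem 1 of \cite{D1}.

We should explain how this fits with what has been proved since 2010. By Chen, Donaldson and Sun \cite{CDS} and Tian \cite{Ti}, a K-polystable Fano manifold has a K\"ahler-Einstein metric. Dervan and Reboulet \cite{DR} gave a criterion using arcs. For constant scalar curvature metrics, Trusiani \cite{Tr} proved the uniform Yau-Tian-Donaldson conjecture and Liu \cite{Liu} disproved the original one. The work on b-stability itself, by Donaldson \cite{D2} and Sz\'ekelyhidi \cite{Sz}, concerns its necessity.

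One might expect its sufficiency to follow from \cite{CDS,Ti}, since a Fano manifold which is not K-semistable has a test configuration with normal central fibre and negative Futaki invariant. But the invariant in \cite{D1} is attached to the central fibre, and is a supremum over {\it all} degenerations with that central fibre. Our examples depend on this feature of the definition. In them, any degeneration which threatens b-stability has a central fibre that can also be reached along a different route, with positive weight. Theorem 2, which does rest on \cite{CDS,Ti}, shows that this cannot hide the obstruction when $X$ is K-semistable. The examples have large dimension, and we do not know the least dimension in which the conjecture fails.

Section 2 recalls the definitions. Section 3 contains two general results on Donaldson's birational modifications: near a smooth family they depend only on a finite jet of the family, and their Chow weights are governed by the $\beta$-invariant. In Section 4 we prove Theorem 2, construct the examples and deduce Theorem 1 from some properties of them. These properties are established in Section 5.

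\section{Definitions and background}

Throughout, $X$ is a Fano manifold of dimension $n$, $L=-K_X$, $V=L^n$ and $N_k=h^0(X,kL)$.

\subsection{Arcs and b-stability}

We follow \cite{D1}. When $kL$ is very ample, $X$ determines an $SL(N_k)$-orbit in the Hilbert scheme. A {\it limit at multiplicity $k$} is a scheme $W$ in the closure of this orbit but not in the orbit. An {\it arc} $\Gamma$ through $W$ is a meromorphic germ $g(t)$ in $SL(N_k)$ with $g(t)X\rightarrow W$. Its weight $\nu(\Gamma)$ is the order of the pole of $g(t)$ applied to the Chow form of $X$. Its norm $|\Gamma|$ is $\max|\lambda_i|$, where the $t^{\lambda_i}$ are the elementary divisors of $g(t)$. Arcs in $GL(N_k)$ are normalised by a scalar, possibly involving a fractional power of $t$. One sets
$$\Psi(W)=\sup_\Gamma\ \nu(\Gamma)/|\Gamma|,$$
the supremum being over all arcs through $W$.

We only consider multiplicities $m$ for which the sections of $mL$ embed $X$ and generate those of all multiples of $mL$. A degeneration is {\it admissible} if its central fibre $W$ has a generically reduced component $B$ carrying more than half the degree. Consider the meromorphic sections of $\cO(p)$ on the total space which are regular off $W$ and at the generic point of $B$. A basis of this module embeds the general fibre, and the flat limit is a {\it descendant} of $W$ at the power $p$. A {\it web of descendants} at multiplicity $m$ is a sequence of admissible limits $W'_p$, at multiplicities $pm$, with $W'_{pq}$ a descendant of $W'_p$ at the power $q$. The manifold $X$ is {\it b-stable at multiplicity $m$} if
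$$F_b=\limsup_{p\rightarrow\infty}\ p^{1-n}\Psi(W'_p)>0$$
for every such web. It is {\it b-stable} if this holds for all large $m$.

\begin{lem}\label{spec}
If $\Gamma$ is an arc through $W$, and the limit $W'$ lies in the closure of the orbit of $W$, then $\Psi(W')\geq\nu(\Gamma)/|\Gamma|$.
\end{lem}

Let $g(t)$ define $\Gamma$ and choose $g'(t)$ with $g'(t)W\rightarrow W'$. For large $j$, $g'(t)g(t^j)$ is an arc through $W'$. It has weight $j\nu(\Gamma)+O(1)$ and norm $j|\Gamma|+O(1)$. Letting $j\rightarrow\infty$ gives the Lemma.

\subsection{Valuations and models}

Let $R$ be the local ring of a point on a smooth complete curve $\Sigma$, with parameter $t$ and fraction field $K$. After multiplication by an invertible holomorphic matrix, any arc is defined over $K$. We make finite base changes freely. They do not alter flat limits, and they multiply all the orders and weights below by the ramification index.

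By a {\it valuation} on a $K$-variety $Y$ we mean a divisorial valuation $v$ of $K(Y)$, with value group $\bZ$, extending the valuation of $K$ with $v(t)=1$. It extends uniquely under base change, and its restriction to an intermediate field is of the same kind. A {\it model} of $Y$ is a flat projective $\bQ$-Gorenstein family $\cY$ over $R$ with generic fibre $Y$, whose central fibre $Y_0$ is a klt variety. Write $A(v)$ for the log discrepancy of $v$ with respect to $(\cY,Y_0)$. If $\omega$ generates $K_{\cY/R}$ at the centre of $v$, then $A(v)$ is one more than the order of $\omega\wedge dt/t$ along $v$. Inversion of adjunction gives
\begin{equation}\label{inv}
A(v)\geq v(D)
\end{equation}
whenever $D$ is effective and $(Y_0,D|_{Y_0})$ is log canonical at the centre of $v$.

Let $N$ be ample on $\cY$. The module $H^0(\cY,kN)$ has a basis $s_\alpha$ which is orthogonal for $v$, and we call the $v(s_\alpha)$ the {\it weights}. They are the jumps of a multiplicative filtration on the sections over $Y_0$. Hence the weights, divided by $k$, are asymptotically distributed like the values of a non-negative concave function on a convex body \cite{BC}. Let $S(v)$ be the mean of this function and $T(v)$ its supremum. Let $\delta$ and $\alpha$ be the stability threshold and the global log canonical threshold of $(Y_0,N)$. By (\ref{inv}) and \cite{BJ},
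\begin{equation}\label{AST}
A(v)\geq\delta\, S(v),\qquad A(v)\geq\alpha\, T(v),\qquad T(v)\leq(\dim Y+1)S(v).
\end{equation}
Recall that $\alpha>0$, that $\delta(\bP^r,\cO(1))=r+1$, and that a klt Fano variety is K-semistable exactly when $\delta\geq1$ for the anticanonical polarisation \cite{BJ}. All this applies equally when $R$ is replaced by the ring of a divisorial valuation, with $Y_0$ the geometric central fibre.

If $N=-K_{\cY/R}$ is ample we put $\beta_\cY=A-S$, as in the work of Fujita and Li \cite{F,Li}. Define the lattice
$$E_k=E_k(v)=\{s\in H^0(Y,-kK_Y): v(s)\geq0\}.$$
The lattice $t^{kA(v)}E_k$ does not depend on the model. Its degree (that is, its signed length) relative to $H^0(\cY,-kK)$ is asymptotic to $-\beta_\cY(v)\,k\,h^0(-kK_Y)$. If $v'$ is the order along the central fibre of a second such model $\cY'$, the corresponding lattice is $H^0(\cY',-kK)$. Therefore
\begin{equation}\label{cocycle}
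\beta_\cY(v)=\beta_\cY(v')+\beta_{\cY'}(v).
\end{equation}

For valuations on $X_K$, invariants refer to the product model unless another is specified. Let $E$ be a lattice in $H^0(X_K,kL)$, and let $M=kL+(\mbox{vertical divisor})$ be the line bundle it generates on a suitable modification of $X\times\Sigma$. The arc defined by a basis of $E$ has weight
\begin{equation}\label{height}
\nu=M^{n+1}-(n+1)Vk^n\,\frac{\deg E}{N_k};
\end{equation}
see \cite{W}. For $E=E_k(v)$ we call this arc $\Gamma_k(v)$ and its limit $W_k(v)$. Clearly $|\Gamma_k(v)|\leq kT(v)$.

Say that $v$ has {\it level $m$} if $mL$ is very ample and there are $s_0,\dots,s_n\in E_m$ with $v(s_i)=0$ such that the $s_i/s_0$ have algebraically independent residues. For an admissible degeneration at multiplicity $m$, the valuation $\ord_B$ has level $m$. So {\it each member $W'_p$ of a web at multiplicity $m$ is $W_{pm}(v)$ for some valuation $v$ of level $m$}. Here $A(v)\geq1$, since $W'_p$ is not in the orbit of $X$. The valuation may depend on $p$, so our estimates have to be uniform in $v$. For test configurations this description is essentially that of \cite{Sz}.

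\section{Descendants}

\subsection{Base ideals}

Let $\cX$ be a smooth model of $X_K$ on which $L=-K_{\cX/R}$ is ample and $c_0L$ is very ample. Fix a valuation $v$ and an integer $\tau\geq\max(A,T)$, where $A=A(v)$ and $T=T(v)$ are computed on $\cX$. In this subsection and the next, $C$ stands for positive integers {\it bounded by a universal polynomial in $n$ and $c_0$}.

Let $\fa_k\subset t^{-k\tau}\cO_\cX$ be the fractional ideal generated by $E_k$. Let $J_k=\cJ(\fa_\bullet^k)$ be the asymptotic multiplier ideal, and put
$$F_{k,j}=H^0(\cX,\cJ(\fa_k^j)\otimes jkL).$$
We write $E_k^j$ for the span of the $j$-fold products of elements of $E_k$. The facts about multiplier ideals that we use are in \cite{Laz}.

\begin{lem}\label{ideals}
Let $k>nc_0$.
\begin{enumerate}
\item $\fa_k\subset J_k\subset t^{-C\tau}\fa_k$, and $J_k\otimes kL$ has no higher cohomology.
\item $\fa_{jk}\subset t^{-jC\tau}\fa_k^j$ and $t^{jC\tau}E_{jk}\subset F_{k,j}\subset t^{-A}E_{jk}$ for $j\geq1$.
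\item $\partial\fa_k\subset t^{-C\tau}\fa_k$ for every local derivation $\partial$ of $\cX$ over $R$.
\item If $k>n^2c_0$ is divisible by $n$ then $F_{k,j}\subset t^{-C\tau}E_k^j$ for all $j\geq n$.
\end{enumerate}
\end{lem}

Put $c=nc_0$. By Nadel vanishing, $J_l\otimes l'L$ has no higher cohomology for $l'\geq l$. So $J_l\otimes(l+c)L$ is globally generated, by Castelnuovo-Mumford regularity. The definition of multiplier ideals gives $v(J_l)\geq-A$, whence $J_l\subset t^{-\tau}\fa_{l+c}$. By subadditivity,
$$J_k\subset J_{k-c}J_c\subset t^{-(c+1)\tau}\fa_k.$$
This is item 1. Item 2 follows from $\fa_{jk}\subset J_k^j$ and $\fa_k^j\subset\cJ(\fa_k^j)\subset J_{jk}$.

For item 3, take relative coordinates $z_1,\dots,z_n$ near the centre of $v$. The form $(df/f)\wedge dz_2\wedge\dots\wedge dz_n\wedge dt/t$ has at most a simple pole along $v$, so $v(\partial f/\partial z_1)\geq v(f)-A$, and similarly for the other $z_i$. The relative tangent bundle is $\Lambda^{n-1}\Omega_{\cX/R}\otimes L$, so it is globally generated after twisting by $c_1L$, where $c_1=2nc_0-1$. Let $\xi$ be such a twisted vector field and let $\sigma\in H^0(\cX,c_0L)$. The operator
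$$s\mapsto\sigma\,\xi(s)-(k/c_0)\,s\,\xi(\sigma)$$
is independent of local trivialisations and maps $E_k$ into $t^{-\tau}E_{k+c_0+c_1}$. Since $\fa_{k+c_0+c_1}\subset J_kJ_{c_0+c_1}\subset t^{-C\tau}\fa_k$, item 3 follows.

For item 4, let $M$ be the line bundle generated by $E_k$ on a log resolution $\cY$ of $\fa_k$, so that $F_{k,j}=H^0(K_\cY+L+jM)$. It is generated by $n+1$ general elements of $E_k$. Their Koszul complex and Kawamata-Viehweg vanishing give Skoda's relation
$$F_{k,j}=E_k^{j-n}F_{k,n}\qquad(j\geq n).$$
So it suffices to treat $j=n$. Write $k=nl$, and use item 2 together with Skoda's relation for $l$:
$$F_{k,n}\subset t^{-C\tau}F_{l,n^2}=t^{-C\tau}E_l^{n(n-1)}F_{l,n}\subset t^{-(C+1)\tau}E_k^n.$$

\subsection{Descendants near a smooth model}

\begin{prop}\label{local}
Let $\cX,v,\tau$ be as above. Let $\cX'$ be a smooth projective family over $R$ which is isomorphic to $\cX$ modulo $t^r$, where $r>C\tau$. Let $k>n^2c_0$ be divisible by $n$, with $kL$ very ample. Then the scheme $W_k(v)$ is the flat limit of the generic fibre of $\cX'$, embedded by some basis of the sections of $-kK$ over the completion of $K$.
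\end{prop}

The generic fibre of $\cX'$ is not assumed to be isomorphic to that of $\cX$.

To prove this we pass to $t$-adic completions and write $\fa=\fa_k$, $J=J_k$. By Lemma \ref{ideals} there is $r_0=C\tau$ with
$$\fa\subset J\subset t^{-r_0}\fa,\qquad\partial J\subset t^{-r_0}J,\qquad F_{k,j}\subset t^{-r_0}E_k^j\quad(j\geq n).$$
We show that $r>3r_0$ suffices.

By smoothness the isomorphism modulo $t^r$ lifts over each affine open set, and we use these lifts to identify $\cX$ and $\cX'$ locally. Two lifts differ by an automorphism $\gamma$ congruent to the identity modulo $t^r$, which acts on a local generator of $L$ by a unit congruent to $1$ modulo $t^r$. For $f\in J$, Taylor's formula gives
$$\gamma^*f-f=\sum_{|I|\geq1}\frac{(\gamma^*z-z)^I}{I!}\,\partial^If\ \in\ t^{r-r_0}J.$$
So the local copies of $J$ glue to a fractional ideal $J'$ on $\cX'$, and $J\otimes kL$ and $J'\otimes kL$ are identified modulo $t^{r-r_0}$. Both sheaves are $t$-torsion free, and their common reduction modulo $t$ has no higher cohomology. Hence sections modulo $t^{r-r_0}$ lift on either side.

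Let $s_\alpha$ be a basis of $E_k$. We obtain sections $s'_\alpha$ of $J'\otimes kL$ with
$$s'_\alpha-s_\alpha\in t^{r-2r_0}\fa$$
in each local identification. They form a basis on the generic fibre, by Nakayama's lemma and the inclusion $t^\tau H^0(J\otimes kL)\subset E_k$.

Now let $P$ be a homogeneous polynomial of degree $j\geq n$, with coefficients in $\bC[[t]]$, such that $P(s')=0$. Then $P(s)$ is everywhere locally in $t^{r-2r_0}\fa^j$, so
$$P(s)\in t^{r-2r_0}F_{k,j}\subset tE_k^j.$$
Thus $P$ is congruent modulo $t$ to a relation among the $s_\alpha$. In degree $j$, the limiting ideal for $s'$ is therefore contained in the limiting ideal for $s$. The latter has codimension $N_{jk}$ and the former has codimension at most $N_{jk}$. So they are equal for all $j\geq n$, which proves the Proposition.

\subsection{Chow weights}

We return to the product model. Constants may now depend on $X,m,k_0$, but not on $v$.

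\begin{prop}\label{chow}
Fix $m$ and $k_0$, and let $k$ tend to infinity through the values $2^ik_0$. Uniformly over valuations $v$ of level $m$ with $A(v)\geq1$,
$$\nu(\Gamma_k(v))=\frac{n+1}{2}\,Vk^n\big(\beta(v)+o(1)A(v)\big).$$
\end{prop}

By (\ref{AST}) we can take $\tau=O(A)$ in Lemma \ref{ideals}. We may assume that $k_0$ is large. The proof has four steps.

\medskip

{\bf Step 1. Counting.} Trivialising $L$ at the centre of $v$, regard $Q_k=E_k/tE_k$ as a subspace of the residue field. Let $s_0,\dots,s_n$ be as in the definition of level $m$. The residues of the $s_i/s_0$, minus constants, are coordinates at a general point of a smooth variety with this function field. The lexicographic order of vanishing at that point assigns to $Q_k$ a set $I_k\subset\bZ^n$ with $N_k$ elements. We have $I_k+I_l\subset I_{k+l}$, and $I_m$ contains a translate of the set of vertices of the standard simplex.

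By \cite{KK}, the closed convex hull $\Delta$ of $\bigcup I_k/k$ has volume $V/n!$. As it contains a translate of a fixed simplex, $\Delta$ lies, up to translation, in a compact set of convex bodies independent of $v$. So $I_k$ omits only $O(k^{n-1})$ lattice points of $k\Delta$. This has two consequences, both uniform in $v$.
\begin{itemize}
\item The convex hull of $I_k$ has volume $(1-o(1))Vk^n/n!$.
\item For fixed $j$ and $l$, the space $Q_{k-l}Q_k^{j-1}$ has codimension $o(k^n)$ in $Q_{jk-l}$.
\end{itemize}
For the second, take $k',k''$ comparable to $k$ and fix $\epsilon>0$. A lattice point of $(k'+k'')\Delta$ at distance at least $\epsilon k$ from the boundary is a sum of lattice points of $k'\Delta$ and $k''\Delta$ in at least $c(\epsilon)k^n$ ways, with $c(\epsilon)>0$. Omitting $o(k^n)$ points from each set cannot remove all of these. Now use induction on $j$.

\medskip

{\bf Step 2. Intersection numbers.} Let $\cY\rightarrow X\times\Sigma$ be a log resolution of $\fa_k$ which is an isomorphism away from the central fibre. Let $\sum a_EE$ be its relative canonical divisor and $\sum m_EE$ its central fibre. Let $M=kL+D$ be the bundle generated by $E_k$, and put
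$$e_k=\frac{M^{n+1}}{(n+1)Vk^{n+1}}.$$
The valuation $v$ is the order along a component $B$, with $m_B=1$ and $a_B=A$. The divisor $D$ does not contain $B$, and $0\leq D\leq k\tau\sum m_EE$. By Step 1, $M^n\cdot B=(1-o(1))Vk^n$, so
\begin{equation}\label{mass}
\sum_{E\neq B}m_E\,M^n\cdot E=o(k^n).
\end{equation}

Suppose $M^n\cdot E>0$. Choose $\sigma_0,\dots,\sigma_n\in E_k$ such that $\sigma_0$ generates $M$ at the generic point of $E$ and the $f_i=\sigma_i/\sigma_0$ are algebraically independent on $E$. Then $df_1\wedge\dots\wedge df_n\wedge dt/t$ has exactly a simple pole along $E$. Hence, by item 3 of Lemma \ref{ideals},
$$0\leq a_E=m_E-1-\ord_E\det(\partial f_i/\partial z_l)\leq C\tau m_E.$$
(Bounding discrepancies by Jacobians in this way is an idea of Trusiani and Boucksom \cite{Tr}.) With (\ref{mass}) we get
\begin{equation}\label{numbers}
\textstyle(\sum a_EE)\cdot M^n=Vk^n(A+o(1)\tau),\qquad L\cdot M^n=Vk^n((n+1)e_k+o(1)\tau).
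\end{equation}

By Kawamata-Viehweg vanishing and Riemann-Roch on $\cY$, the degree of $F_{k,j}$ is a polynomial in $j\geq1$:
\begin{equation}\label{RR}
\deg F_{k,j}=\frac{M^{n+1}}{(n+1)!}\,j^{n+1}+\frac{(L+\sum a_EE)\cdot M^n}{2\,n!}\,j^n+\dots.
\end{equation}
Letting $j\rightarrow\infty$ in item 2 of Lemma \ref{ideals} shows that $|S-e_k|\leq C\tau/k$, where $S=S(v)$. We need slightly more. On a common resolution let $M'$ be $1/l$ times the bundle generated by $E_{lk}$. By the same item, $M'-M$ lies between $0$ and $C\tau\sum m_EE$, and it does not contain $B$. The Hodge index inequality for vertical divisors gives
$$0\leq M'^{\,n+1}-M^{n+1}\leq(n+1)(M'-M)\cdot M^n.$$
Using (\ref{mass}) and letting $l\rightarrow\infty$, we find
\begin{equation}\label{energy}
S-e_k=o(1)\tau/k.
\end{equation}

{\bf Step 3. Comparison of lattices.} We claim that, for fixed $j$,
\begin{equation}\label{compare}
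\deg F_{k,j}=\deg E_{jk}+AN_{jk}+o(k^n)\tau.
\end{equation}
The Jacobian $s_0^{n+1}d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)$ is a section of $\cJ(\fa_m^{n+1})\otimes((n+1)m-1)L$ on which $v$ takes the value $-A$. Multiply it by a section of $(nc_0+1)L$ on $X$ which does not vanish at the centre of $v$. We get a section $\sigma$ of $lL$, where $l=(n+1)m+nc_0$. As $nc_0L$ is globally generated, $\fa_m^{n+1}\subset\fa_l$. Therefore
$$\sigma E_{k-l}E_k^{j-1}\subset F_{k,j}.$$
By Step 1 the image of $t^AF_{k,j}$ in $Q_{jk}$ has codimension $o(k^n)$. So the module $E_{jk}/t^AF_{k,j}$ has $o(k^n)$ generators. It is killed by $t^{jC\tau}$, and (\ref{compare}) follows.

\medskip

{\bf Step 4. Removing the lower terms.} Put
$$f(k)=k^{-n}\big(\deg E_k-N_k(kS-\beta(v)/2)\big).$$
We have $n!N_k=V(k^n+\frac n2k^{n-1}+\dots)$. Equations (\ref{numbers})--(\ref{compare}) then give numbers $c_{k,l}$, independent of $j$, with
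$$f(jk)=\sum_{l=1}^nc_{k,l}\,j^{-l}+o(1)\tau\qquad(1\leq j\leq2^n).$$
Let $Z$ be the shift operator on the sequence $f_i=f(2^ik_0)$. It follows that
$$\prod_{l=1}^n(Z-2^{-l})\,f_i=o(1)\tau.$$
The roots of this recurrence lie inside the unit disc, and each individual $f_i$ is $O(\tau)$ uniformly in $v$. Hence $f_i=o(1)\tau$. Substituting this and (\ref{energy}) into (\ref{height}) proves the Proposition.

\medskip

Since $|\Gamma_k(v)|\leq kT(v)\leq kA(v)/\alpha$, we obtain

\begin{cor}\label{positive}
Given $m,k_0$ and $c>0$, there is $c'>0$ such that for all large $k=2^ik_0$ and all $v$ of level $m$ with $\beta(v)\geq cA(v)>0$,
$$\nu(\Gamma_k(v))\geq c'k^{n-1}|\Gamma_k(v)|>0.$$
\end{cor}

\section{Applications to the existence problem}

\subsection{K-semistability and b-stability $\Longrightarrow$ KE metric}

We prove Theorem 2. Suppose that $X$ is K-semistable and has no K\"ahler-Einstein metric. By \cite{LWX} there is a test configuration for $X$ whose central fibre $W$ is a K-polystable klt Fano variety. By \cite{CDS,Ti}, $W$ is not isomorphic to $X$.

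The index of $K_W$ at each point is at most $(n+1)^n/V$, by \cite{XZ}. So $N=-((n+1)^n)!\,K_W$ is Cartier. By Koll\'ar's effective base point freeness theorem \cite{K}, $N'=2(n+1)(n+2)!\,N$ is globally generated. By vanishing and regularity, $jN'$ is very ample and normally generated for $j\geq n$. Hence so is $-mK_W$, for any multiple $m$ of $m(n)$, and the same argument applies to $X$. The embeddings $W'_p$ of $W$ by $-pmK_W$ form a web of descendants. We show that $\Psi(W'_p)=O(p^{n-2})$, so that $F_b=0$ and $X$ is not b-stable at multiplicity $m$.

Consider any arc $\Gamma$ through $W'_p$. Its total space $\cX$ is normal, and $\cO(1)\cong-pmK_{\cX/R}$ because $W$ is integral. So $\cX$ is a model, and it is klt. The sheaf $\cO(-mK_{\cX/R})$ is then Cohen-Macaulay and restricts to an invertible sheaf on $W$, so it is invertible. Let $v_W$ and $v_X$ be the orders along the central fibres of $\cX$ and of the product model. By (\ref{cocycle}), $\beta(v_W)+\beta_\cX(v_X)=0$. Both terms are non-negative by (\ref{AST}), since $X$ and $W$ are K-semistable. So both vanish. (This is the familiar minimising property of the CM degree.)

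Let $w(j)$ be the degree of the lattice $H^0(\cX,-jmK_{\cX/R})$. Complete $\cX$ by the product family over the rest of $\Sigma$. By Riemann-Roch, $w(j)$ is a polynomial of degree at most $n+1$ whose two top coefficients are multiples of $K_{\cX/\Sigma}^{n+1}$. This number is zero because $\beta(v_W)=0$. So $w$ has degree at most $n-1$.

Let $\lambda_-\leq\lambda_+$ be the extreme exponents of the lattice for $j=1$, relative to the product lattice. Both section rings are generated in degree one and both central fibres are reduced, so the extreme exponents for general $j$ are $j\lambda_\pm$. Their mean is $o(j)$, so $\lambda_-\leq0\leq\lambda_+$. Evaluating $w$ at $j=1,\dots,n$, we see that its coefficients are $O(\lambda_+-\lambda_-)$, with a constant depending only on $X$ and $m$. Now (\ref{height}) gives
$$|\nu(\Gamma)|\leq Cp^{n-1}(\lambda_+-\lambda_-),$$
while $|\Gamma|\geq p(\lambda_+-\lambda_-)/2$. This completes the proof.

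\subsection{The examples}

The construction starts from an orbit of pairs of binary forms. Let $U=\bC^2$, with coordinates $\xi,\eta$. The group $G=SL(U)\times\bC^*$ acts on
$$\cP=S^6U^*\oplus S^{14}U^*,$$
the second factor by scalar multiplication. Put
$$x_*=(\xi^4(\xi+\eta)^2,\ \xi^9\eta^5),\qquad x_1=(\xi^4\eta^2,0),\qquad x_2=(\eta^6,\eta^{14}).$$
Call $h=(g,\lambda)\in G(K)$ {\it allowed} if $hx_*$ has no pole. Write $|h|$ for the larger of $|\ord\,\lambda|$ and the order of the pole of $g$.

\begin{lem}\label{forms}
\begin{enumerate}
\item For $i=1,2$ there is an allowed $h_i$, with $\ord\,\lambda=-2$, such that $h_ix_*\equiv x_i$ modulo $t$.
\item There is $\theta>0$ such that, for every allowed $h$, the point $hx_*$ is congruent modulo $t^r$ to an $R$-point of $\overline{Gx_1}$ or $\overline{Gx_2}$, for some $r\geq\theta|h|$.
\end{enumerate}
\end{lem}

The proof is in (5.1). The obvious degeneration $tx_*\rightarrow0$ has $\ord\,\lambda>0$, yet the whole boundary of the orbit can be reached with $\ord\,\lambda<0$. We will build Fano manifolds parametrised by $\cP$ for which $\beta$ is a very small negative multiple of $\ord\,\lambda$ in the directions of $G$, and is much larger in all other directions.

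\medskip

{\bf Parameters.} Fix an integer $\rho\geq2$ such that the constant $C$ of Proposition \ref{local} satisfies $(n+1)C\leq n^{\rho-1}$ whenever $n\geq2$ and $c_0\leq n$. Put $s=2^{\rho-1}$. Let $d$ be a large integer; in statements about large $d$, implied constants depend only on $\rho$. Let $d_1,\dots,d_{2s}$ be the list in which $d+j$ occurs ${\rho\choose j}$ times for $0\leq j\leq\rho$. We order it so that the first $s$ entries are those with $j$ of one parity, to be chosen below. Put
$$a=\sum d_i,\qquad e=\lfloor d/50\rfloor.$$

Let $Z_i$ be a double cover of $\bP^{d_i}$ branched over a smooth hypersurface of degree $2(d_i-e)$, and let $H_i$ be the pull-back of the hyperplane class. Then $-K_{Z_i}=(e+1)H_i$, and $Z_i$ has finite automorphism group. Call a form of degree $e$ on $\bP^{d_i}$ {\it good} if both it and its restriction to the branch locus have, at each of their zeros, a non-zero differential or a Hessian of rank at least $3$. Forms of degree $e$ separate $2$-jets, so those which are not good lie in a closed cone of codimension at least $d^2/3$. We prove the following in (5.2).

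\begin{lem}\label{fibre}
The divisor $\Phi\subset Z_i$ cut out by a good form is a klt variety, and $\delta(\Phi,H_i)\geq2$.
\end{lem}

{\bf Equations.} Let $P_1=\bP^{2a-1}$, with homogeneous coordinates $u_0,\dots,u_{a-1}\in U$. Let $P_2=\bP^{64a-1}$, with homogeneous coordinates $y_l,z_l\in S^7U^*$ for $1\leq l\leq4a$. For $J=(j_1\leq\dots\leq j_7)$ write $u_J=u_{j_1}\cdots u_{j_7}\in S^7U$. By the Clebsch-Gordan formula we can regard $\cP$ as a subrepresentation of ${\rm End}(S^7U^*)$. For $x\in\cP$, form the vectors
$${\bf y}_x=\big(\langle y_l,u_J\rangle,\ \langle xz_l,u_J\rangle\big)_{l,J},\qquad{\bf z}=\big(\langle z_l,u_J\rangle\big)_{l,J}.$$
Let $\phi_i$ be a general linear map to the forms of degree $e$ on $\bP^{d_i}$, defined on the coordinate space containing ${\bf y}_x$ if $i\leq s$, and on that containing ${\bf z}$ if $i>s$. Define
$$X_x\subset P_1\times P_2\times\prod Z_i\quad\mbox{by}\quad\phi_i({\bf y}_x)=0\ \ (i\leq s),\qquad\phi_i({\bf z})=0\ \ (i>s).$$
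For large $d$, general maps $\phi_i$ have the following properties.
\begin{enumerate}
\item[(i)] They are injective. Indeed the dimension of the source is polynomial in $d$ and that of the target is exponential.
\item[(ii)] Every non-zero vector in the closure of the set of values of ${\bf y}_x$ (with $x$ varying), or of ${\bf z}$, is sent to a good form. Indeed these closures are cones of dimension $O(d)$.
\item[(iii)] Over each point of $P_1\times\prod Z_i$, the first $s$ equations have rank $s$ in the variables $y$ and the last $s$ have rank $s$ in the variables $z$. Indeed, as $\phi_i$ varies, each row ranges over a space of dimension at least $4a$. So failure at a given point has codimension at least $4a-s+1$, whereas the base has dimension $3a-1$.
\end{enumerate}
By (iii) every $X_x$ is a projective bundle over $P_1\times\prod Z_i$, and we have a smooth family over $\cP$ with fibres of dimension $n=67a-2s-2$. By adjunction,
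$$-K_{X_x}=\cO(\ell_1,\ell_2)+\sum H_i,\qquad\ell_1=2a-14s,\quad\ell_2=64a-2s.$$
So the $X_x$ are Fano manifolds, and we can take $c_0=n$. The group $G$ acts on the family by
$$(g,\lambda):(u,y,z,x)\mapsto(gu,\ gy,\ \lambda^{-1}gz,\ \lambda gxg^{-1}).$$

{\it Our example is $X=X_{x_*}$.} An allowed $h$ gives a smooth model $\cX_h=X_{hx_*}$ of $X_K$. Write $A_h,S_h,\beta_h$ for invariants computed on this model, and $v_h$ for the order along its central fibre.

\begin{prop}\label{futaki}
The automorphism group of $X$ is finite. For one of the two choices of parity there is $\varepsilon>0$, with $\varepsilon=O(a^{-\rho-2})$, such that $\beta(v_h)=-\varepsilon\,\ord\,\lambda$ for every allowed $h=(g,\lambda)$.
\end{prop}

\begin{prop}\label{gap}
Let $d$ be large. For every valuation $v$ on $X_K$ there is, after base change, an allowed $h$ with $\beta_h(v)\geq a^{-2}A_h(v)$.
\end{prop}

These are proved in (5.3) and (5.5).

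\subsection{b-stability of the examples}

We now prove Theorem 1, assuming the statements above. For $h=(1,t)$ we have $\beta(v_h)=-\varepsilon<0$. By (\ref{AST}), $X$ is not K-semistable.

Let $(W'_p)$ be a web at any multiplicity $m$. Take $p=2^in$ with $i$ large, put $k=pm$, and write $W'_p=W_k(v)$ with $v$ of level $m$. Choose $h$ as in Proposition \ref{gap}. We show that $\Psi(W'_p)\geq c'k^{n-1}$, with $c'>0$ independent of $i$. This gives $F_b>0$.

\medskip

{\bf Case 1: $A_h(v)\geq2a^2\varepsilon|h|$.} By (\ref{cocycle}) and Propositions \ref{futaki} and \ref{gap},
$$\beta(v)\geq a^{-2}A_h(v)-\varepsilon|h|\geq\tfrac12a^{-2}A_h(v).$$
The homogeneous coordinates of $\cX_h$ and of the product model differ by $h$. So local generators of their canonical bundles differ by a factor of valuation $O(|h|)$, and
$$A(v)\leq A_h(v)+C_X|h|\leq C'_XA_h(v),$$
with constants depending only on $X$. Hence $\beta(v)\geq cA(v)$, with $c>0$ depending only on $X$. Corollary \ref{positive} gives the required bound.

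\medskip

{\bf Case 2: $A_h(v)<2a^2\varepsilon|h|$.} Since $S_h(v)\leq A_h(v)$, by (\ref{AST}) we can take $\tau=(n+1)A_h(v)$ on the model $\cX_h$. By the choice of $\rho$,
$$C\tau\leq2n^{\rho-1}a^2\varepsilon|h|=O(a^{-1})\,|h|.$$
This is less than $\theta|h|$ once $d$ is large. By Lemma \ref{forms}, Proposition \ref{local} applies to $\cX_h$ and $\cX'=X_{x'}$, where $x'$ is an $R$-point of $\overline{Gx_j}$ for $j=1$ or $2$. For any $x\in\overline{Gx_j}$, every embedding of $X_x$ by a basis of sections of $-kK$ lies in the closure of the orbit of $X_{x_j}$ in the Hilbert scheme. Hence $W'_p$ lies in this closure too.

Now $X_{x_j}=W_k(v_{h_j})$, where $v_{h_j}$ is a fixed valuation with $\beta(v_{h_j})=2\varepsilon>0$. Corollary \ref{positive}, applied to $v_{h_j}$, and Lemma \ref{spec} again give $\Psi(W'_p)\geq c'k^{n-1}$. This proves Theorem 1.

\subsection{Remarks}

\begin{enumerate}
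\item In \cite[(3.2)]{D1} it is suggested that the class of admissible degenerations might be narrowed, for instance by requiring $B$ to carry almost all the degree, or $W$ to have reductive automorphism group. Our examples remain b-stable under any such restriction on the webs. The same is true if $\Psi$ is defined using cycles instead of schemes, since this can only increase it.
\item If instead one fixes a degeneration and uses only the arcs $\Gamma_k(v)$ descended from it, as in \cite{D2}, the examples are not stable. The resulting condition includes the positivity of the Futaki invariant of special test configurations, and so is sufficient for existence by \cite{CDS,Ti}.
\item A K\"ahler-Einstein Fano manifold with finite automorphism group has $\delta>1$ \cite{BBJ,BJ}, so it is b-stable by (\ref{AST}) and Corollary \ref{positive}. Thus the conjecture of \cite{D1} becomes true when ``b-stable'' is replaced by ``b-stable and K-semistable''.
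\end{enumerate}

\section{Subsidiary results}

\subsection{Proof of Lemma \ref{forms}}

For item 1 take $\lambda=t^{-2}$ and the substitutions
$$(\xi,\eta)\mapsto(t\xi,\ t^{-1}\eta),\qquad(\xi,\eta)\mapsto(t^5\xi+t^3\eta,\ t^{-5}\eta).$$

For item 2 let $\xi',\eta'$ be the images of $\xi,\eta$ under $g$. Let $\alpha_1,\alpha_2,\alpha_3$ be the orders of the poles of $\xi',\eta',\xi'+\eta'$, and put $l=\ord\,\lambda$. The largest $\alpha_i$ is attained at least twice. Also $\alpha_i+\alpha_j\geq0$ for $i\neq j$, because $\det g=1$. The two components of $hx_*$ vanish to orders
$$o_1=l-4\alpha_1-2\alpha_3\geq0,\qquad o_2=l-9\alpha_1-5\alpha_2\geq0.$$
These conditions define a closed cone of real vectors $(\alpha_1,\alpha_2,\alpha_3,l)$.

Dropping the second component of $hx_*$ gives a point of $\overline{Gx_1}$. On the other hand, each of $\eta'$ and $\xi'+\eta'$ differs from a multiple of $\xi'$ by a form vanishing to order $\alpha_1$. Replacing them by these multiples gives a point of $\overline{Gx_2}$. So we can take
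$$r=\max\{o_2,\ \min(o_1+\alpha_1+\alpha_3,\ o_2+\alpha_1+\alpha_2)\}.$$
This function is continuous and homogeneous on the cone, so it is enough to show that it vanishes only at the origin. If $r=0$ then $o_2=0$ and there are two possibilities.
\begin{itemize}
\item $\alpha_2=-\alpha_1$. Then $\alpha_3=|\alpha_1|$ and $o_1=-2|\alpha_1|$.
\item $\alpha_3=-\alpha_1$ and $o_1=0$. Then $\alpha_2=|\alpha_1|$ and $7\alpha_1+5|\alpha_1|=0$.
\end{itemize}
In both cases $\alpha_1=0$, and then all the coordinates vanish.

\subsection{Proof of Lemma \ref{fibre}}

Write $H=H_i$. Fix $p\in\Phi$ and a general flag of linear subspaces through its image in $\bP^{d_i}$. This cuts out sections
$$\Phi=\Phi_{d_i-1}\supset\dots\supset\Phi_2\ni p,\qquad\dim\Phi_r=r.$$
At $p$ the surface $\Phi_2$ is smooth or has a singularity of type $A_1$ or $A_3$. Off the branch locus this is clear. On it, let $w^2=b$ be the local equation of the cover. If $\Phi_2$ is singular then, by goodness and the Morse lemma, the form restricted to the general $3$-plane is $\zeta_1^2+\zeta_2^2$ plus a unit times $b$ or $b^2$. By inversion of adjunction and Bertini's theorem, all the $\Phi_r$ are klt varieties.

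Let $D$ be an effective $\bQ$-divisor on $\Phi_2$, numerically equivalent to $H$. Pull back $D$ and a general member of $|H|$ through $p$ to the smooth local cover, which has degree at most $4$. Since $H^2\cdot\Phi_2=2e$, the pull-back of $D$ has multiplicity at most $8e$. So the log canonical threshold of $D$ at $p$ is at least $1/(8e)$, and the local stability threshold satisfies $\delta_p(\Phi_2,H)\geq1/(8e)$.

The adjunction inequality of Abban and Zhuang \cite[Section 3]{AZ}, applied to the klt Cartier divisor $\Phi_{r-1}\in|H|$, reads
$$\delta_p(\Phi_r,H)\geq\min\Big\{r+1,\ \frac{r+1}{r}\,\delta_p(\Phi_{r-1},H)\Big\}.$$
Hence $\delta_p(\Phi,H)\geq d_i/(24e)\geq2$. The argument is valid over any algebraically closed extension of $\bC$.

\subsection{Proof of Proposition \ref{futaki}}

The projections of $X$ to $P_1$, $P_2$ and the $Z_i$ are surjective with connected fibres. So the identity component of ${\rm Aut}(X)$ acts on each of these, and trivially on the $Z_i$. Lift one of its elements to linear maps $u\mapsto u'$ and $(y,z)\mapsto(y',z')$. The general fibre of $X\rightarrow P_1\times P_2$ determines its equations up to scale. By (i), the vectors ${\bf y}_{x_*}$ and ${\bf z}$ are therefore multiplied by scalars. These scalars are constant, since the entries of each vector have no common factor. Thus
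$$\langle z'_l,u'_J\rangle=c\,\langle z_l,u_J\rangle$$
for all $l,J$. Taking $J=(j,\dots,j)$ shows that $u'_j=B_ju_j$ with $B_j\in GL(U)$, and that $z'_l=cB_jz_l$ for every $j$. So the $B_j$ are proportional, and the other indices $J$ show that they are equal. Applying the same argument to ${\bf y}_{x_*}$, we see that the automorphism comes from an element of $G$ fixing $x_*$. Such an element fixes the zeros of $\xi$, $\eta$ and $\xi+\eta$, so it is $(\pm1,1)$. Hence ${\rm Aut}(X)$ is finite.

The spaces $H^0(X_x,-kK)$ form a $G$-equivariant bundle over the vector space $\cP$. Its determinant is trivial, with $G$ acting through a character which can be read off at $x=0$. This character computes the degree of the lattice $H^0(\cX_h,-kK)$. It follows that $\beta(v_h)=-\varepsilon\,\ord\,\lambda$, where, up to sign, $\varepsilon$ is the limit of $1/k$ times the mean weight of $\bC^*$ on $H^0(X_0,-kK)$. Changing the choice of parity interchanges $y$ and $z$ in the equations of $X_0$, and so changes the sign of $\varepsilon$. It remains to estimate $|\varepsilon|$.

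Let $D=c_1(\cO(7,1))$ on $P_1\times P_2$. For a polynomial $f$ write
$$[f]=\int_{P_1\times P_2}f(D)\exp\big(c_1(\cO(\ell_1,\ell_2))\big).$$
The ratios $[D^j]/[1]$, for $j\leq2s$, are non-negative. They are bounded as $d\rightarrow\infty$, because $\dim P_i/\ell_i\rightarrow1$. Put $q(D)=\prod(ed_i+D)$.

Linearise the action with opposite weights on $y$ and $z$. Modulo the square of the equivariant parameter $\varpi$, the cohomology ring of $P_2$ is unchanged, and the equations have classes $D+eH_i\pm\varpi/2$, the sign depending on whether $i\leq s$. We have
$$\int_{Z_i}(D+eH_i)\exp(H_i)=\frac{2}{d_i!}\,(ed_i+D).$$
So equivariant Riemann-Roch gives $2|\varepsilon|=|[q_1]|/[q]$, where
$$q_1(D)=q(D)\sum_{j=0}^\rho{\rho\choose j}\frac{(-1)^j}{e(d+j)+D}=\frac{\rho!\,e^\rho\,q(D)}{\prod_{j=0}^\rho(e(d+j)+D)}.$$
The last expression is a polynomial with positive coefficients. Hence
$$0<2|\varepsilon|\leq\rho!\,e^\rho(ed)^{-\rho-1}=O(a^{-\rho-2}),$$
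as required.

We record one more consequence of this calculation. If $\Phi^i\subset Z_i$ are divisors in $|eH_i|$, then
\begin{equation}\label{ratio}
\lim_{k\rightarrow\infty}\frac{h^0(\cO(k\ell_1,k\ell_2))\prod h^0(\Phi^i,kH_i)}{N_k}=\frac{q(0)[1]}{[q]}=1-O(a^{-2}).
\end{equation}

\subsection{An inequality on $P_1$}

A vector is {\it primitive} for a valuation if the least value of its entries is $0$.

\begin{lem}\label{matrix}
Let $a\geq9$, let $v$ be a valuation on $(P_1)_K$, and compute $A$ and $S$ on the product model with the bundle $\cO(1)$. Take $u$ primitive and put $\kappa=\min v(\det(u_i,u_j))$. Suppose that no non-zero complex linear form on $U$ vanishes on the residues of all the $u_j$. Then
$$3A\geq4aS+(a+\sqrt a)\,\kappa.$$
\end{lem}

If $\kappa=0$ this follows from $A\geq2aS$. If $\kappa>0$, the residues of the $u_j$ span a line which is not defined over $\bC$. After relabelling, we have coordinates near the centre of $v$ given by
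$$u_0=(1,\zeta),\qquad u_i=(p_i,\ \zeta p_i+q_i)\quad(1\leq i<a),$$
where the residue of $\zeta$ is transcendental and $v(q_i)\geq\kappa$. So the centre lies in the affine space with coordinates $p,q$ over $\bC(\zeta)$. Order the monomials in $p,q$ by general positive weights, chosen so that $p_i>q_i$, and $p_iq_j>p_jq_i$ for $i<j$. We compute the mean leading exponents of the forms of degree $k$.

These forms decompose under $GL(U)\times GL(a)$ according to Cauchy's formula. By standard monomial theory they are a direct sum of subspaces indexed by semistandard tableaux with two rows, of lengths $k_1\geq k_2$ with $k_1+k_2=k$, and entries in $\{0,\dots,a-1\}$. The subspace has dimension $k_1-k_2+1$. It is spanned by the products
$$\prod\det(u_i,u_j)\ \prod f(u_l),\qquad f\in U^*,$$
taken over the columns $(i,j)$ of length two and the columns $(l)$ of length one. Every non-zero element of this subspace has the same leading monomial. In it, the exponents of $p_i$ and $q_i$ are the numbers of entries $i$ in the first and second rows. Different tableaux give different monomials.

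Count tableaux with the multiplicity $k_1-k_2+1$. The entries less than $i$ form a smaller tableau, which records the type under $GL(i)$. Its mean size is $ki/a$. Let $\sigma\in[0,1]$ be the difference of its row lengths divided by its size. By Weyl's dimension formula, for $i\geq2$ the limiting density of $\sigma$, as the size tends to infinity, is proportional to $\sigma^2(1-\sigma^2)^{i-2}$. For $i=1$ we have $\sigma=1$. Evaluating the beta integrals, the mean difference of the row lengths is asymptotic to $k\gamma_i/a$, where
$$\gamma_1=1,\qquad\gamma_{i+1}=\Big(1+\frac1{2i}\Big)\gamma_i.$$
Put $b_i=\gamma_{i+1}-\gamma_i$. By induction $\sqrt i\leq\gamma_i\leq i$, so $0<b_i\leq1/2$. The mean exponents of $p_i$ and $q_i$ are asymptotic to $k(1+b_i)/(2a)$ and $k(1-b_i)/(2a)$.

Two filtrations of a vector space have a common adapted basis; we use this as in \cite{AZ}. So there is a $v$-orthogonal $R$-basis of the forms of degree $k$ whose reduction is adapted to the filtration by leading monomials. Let $D_k$ be the mean of its divisors, divided by $k$, and consider
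$$\frac{4a}{3}D_k+\sum_{i=1}^{a-1}\frac{1+2b_i}{3}\,\{q_i=0\}.$$
On the central fibre, degenerate this divisor to its leading monomial by the one-parameter group which contracts the affine space to the origin. In the limit, every coordinate hyperplane has coefficient at most $1+o(1)$. By semicontinuity, the log canonical threshold is at least $1-o(1)$ everywhere on the affine space. So (\ref{inv}) gives
$$3A\geq4aS+\sum(1+2b_i)\,\kappa=4aS+(a-3+2\gamma_a)\kappa,$$
and the Lemma follows.

\subsection{Proof of Proposition \ref{gap}}

We estimate $A_h$ and $S_h$ along the tower $X\rightarrow P_1\times P_2\rightarrow P_1$, in the spirit of Zhuang's argument for products \cite{Z}. Let $O_1\subset K(P_1)$ and $O_2\subset K(P_1\times P_2)$ be the valuation rings of $v$.

\medskip

{\bf Step 1. The choice of $h$.} The function $f\mapsto\min_jv(f(u_j))$ on $U^*\otimes K$ is defined by a lattice. After base change, choose $g\in SL_2(K)$ taking this lattice to a multiple of the standard one. In the new coordinates the hypothesis of Lemma \ref{matrix} holds.

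Take $u$ primitive. The $O_1$-module spanned by the $u_j$ has a basis $e_1,t^\kappa e_2$, where $e_1,e_2$ is a basis of $U\otimes O_1$. If $\kappa>0$, the residue of $e_1$ is a transcendental point of $\bP(U)$. Define the {\it adapted coordinates} of a vector $y_l$ to be
$$\langle y_l,\ e_1^{7-j}(t^\kappa e_2)^j\rangle,\qquad0\leq j\leq7.$$
They span the same $O_1$-module as the $\langle y_l,u_J\rangle$. Let $\tilde v(y)$ be the least value of $v$ on the adapted coordinates of all the $y_l$, and define $\tilde v(z)$ and $\tilde v(xz)$ likewise.

Now choose $\lambda$, of least possible order, such that in the coordinates transformed by $h=(g,\lambda)$,
$$x=hx_*\ \mbox{has no pole}\qquad\mbox{and}\qquad\tilde v(z)\leq\min(\tilde v(y),\tilde v(xz)).$$
Scale $(y,z)$ so that $\tilde v(z)=0$, and put $\mu=\min(\tilde v(y),\tilde v(xz))\geq0$. Then ${\bf z}$ and $t^{-\mu}{\bf y}_x$ are primitive. By minimality, if $\mu>0$ then $x(0)\neq0$.

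\medskip

{\bf Step 2. Three inequalities.} Let $A_1,S_1$ be the invariants of $v$ on $P_1$, as in Lemma \ref{matrix}. Put $b=7s/(a+\sqrt a)$. Add $b$ times the inequality of that Lemma to $1-7s/a-2b$ times the inequality $A_1\geq2aS_1$. This gives
\begin{equation}\label{one}
A_1-\ell_1S_1-7s\kappa\geq(7s/a-b)A_1\geq a^{-3/2}A_1.
\end{equation}
The Lemma also gives $a\kappa\leq3A_1$.

Let $A_2,S_2$ be the invariants of $v$ on the projective space $\bP^{64a-1}$ over $O_1$ defined by the adapted coordinates, with the bundle $\cO(1)$. Then $A_2\geq64aS_2$. We claim that $A_2\geq36a\mu$. Suppose $\mu>0$, so that $x(0)\neq0$. Then some entry of the matrix of $x$ in adapted coordinates has value at most $0$. This is clear if $\kappa=0$. If $\kappa>0$, the linear form $z\mapsto\langle xz,e_1^7\rangle$ has non-zero residue, because the residue of $e_1$ is transcendental, and passing to adapted coordinates only lowers the values of its coefficients. Rescale a row containing such an entry to be primitive, and apply it to each $z_l$. Together with the adapted coordinates of the $y_l$, we get $36a$ linear forms with independent reductions, on each of which $v\geq\mu$. The claim follows from (\ref{inv}). Hence
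\begin{equation}\label{two}
A_2-\ell_2S_2-s\mu\geq\Big(\frac{s}{32a}-\frac{s}{36a}\Big)A_2\geq a^{-3/2}A_2.
\end{equation}

The field $K(X)$ is obtained from $K(P_1\times P_2)$ in $2s$ steps, the $i$th of which adjoins the function field of a divisor in $Z_i$. At each step we use the model, over the valuation ring of the preceding field, with equation $\phi_i(t^{-\mu}{\bf y}_x)=0$ or $\phi_i({\bf z})=0$ and bundle $H_i$. By (ii), its central fibre is cut out by a good form. Let $A_3,S_3$ be the sums of the invariants of $v$ over these steps. By Lemma \ref{fibre} and (\ref{AST}),
\begin{equation}\label{three}
A_3-S_3\geq A_3/2.
\end{equation}

{\bf Step 3. Adding up.} Let $t^{\mu'}(y,z)$ be primitive in the standard coordinates, so that $0\leq\mu'\leq7\kappa$. A generator of $K_{\cX_h/R}$ is the Poincar\'e residue formed from primitive standard coordinates. We compare it with the product of the generators for the models in Step 2. There are three corrections.
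\begin{itemize}
\item The residue is homogeneous of degree $\ell_2$ in $(y,z)$.
\item The change to adapted coordinates has determinant of value $8a\cdot28\kappa$.
\item We have divided $s$ of the equations by $t^\mu$.
\end{itemize}
Therefore
\begin{equation}\label{Asum}
A_h(v)=A_1+A_2+A_3+\ell_2\mu'-224a\kappa-s\mu.
\end{equation}
Since $\ell_2\mu'\leq448a\kappa$ and $a\kappa\leq3A_1$, this is at most $673(A_1+A_2+A_3)$.

For each $k$ choose general complex subspaces $V_{i,k}\subset H^0(Z_i,kH_i)$ of dimension $h^0(\Phi^i,kH_i)$. Then $V_{i,k}$ restricts isomorphically to the sections on two divisors in $Z_i$: the central fibre of the $i$th model in Step 2, and the $i$th factor of the generic fibre of $X_{x(0)}\rightarrow P_1\times P_2$. By the second property,
$$R'_k=H^0(P_1,\cO(k\ell_1))\otimes H^0(P_2,\cO(k\ell_2))\otimes\bigotimes_iV_{i,k}\otimes R$$
is a saturated submodule of $H^0(\cX_h,kL)$. Let $S'$ be the upper limit of $1/k$ times the mean weight of $v$ on $R'_k$.

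To bound $S'$ we use the following observation. Define the mean weight of a valued vector space with a given basis to be the value of the wedge of the basis, divided by the dimension. Let $K\subset K'\subset K''$ be valued fields. Let $V'\subset K'$ be a $K$-space with a basis, and let $f_1,f_2,\ldots\in K''$ be linearly independent over $K'$. Then the mean weight of $\bigoplus V'f_j$ over $K$ is at most the mean weight of $V'$ over $K$ plus that of $\bigoplus K'f_j$ over $K'$. To see this, filter by the index $j$. On the $j$th quotient, the value of $ff_j$ is at most $v(f)$ plus the value of $f_j$ modulo $K'f_1+\dots+K'f_{j-1}$.

Apply this at each step of the tower. For the second factor of $R'_k$, the monomials in the standard coordinates have mean weight smaller by $7\kappa k\ell_2/2$ than those in the adapted coordinates. The $V_{i,k}$ generate the lattices of their models. So
\begin{equation}\label{Ssum}
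S'\leq\ell_1S_1+\ell_2(S_2+\mu'-7\kappa/2)+S_3.
\end{equation}
Now $224a-7\ell_2/2=7s$. Subtracting (\ref{Ssum}) from (\ref{Asum}), and using (\ref{one}), (\ref{two}) and (\ref{three}), we obtain
\begin{equation}\label{sub}
A_h(v)-S'\geq a^{-3/2}(A_1+A_2+A_3)\geq\frac{a^{-3/2}}{673}\,A_h(v).
\end{equation}

{\bf Step 4. The remaining sections.} By (\ref{ratio}), the rank $N'_k$ of $R'_k$ is asymptotic to $(1-\epsilon)N_k$, with $\epsilon=O(a^{-2})$. Since $R'_k$ is saturated, its total weight is at least the sum of the $N'_k$ smallest weights of $H^0(\cX_h,kL)$.

For a non-negative concave function on a convex body, Berwald's inequality \cite{B} shows that the mean of the fifth power is at most $5!$ times the fifth power of the mean. By H\"older's inequality, a subset of relative measure $\epsilon$ then contributes at most a fraction $3\epsilon^{4/5}$ of the integral. Applying this to the function which describes the weights, we get
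$$(1-3\epsilon^{4/5})\,S_h(v)\leq S'.$$
Here $\epsilon^{4/5}=O(a^{-8/5})$, which is negligible compared with $a^{-3/2}$. So (\ref{sub}) gives $\beta_h(v)\geq a^{-2}A_h(v)$ for all $v$, once $d$ is large. This completes the proof of Proposition \ref{gap}, and with it the proof of Theorem 1.

\begin{thebibliography}{99}
\bibitem{AZ} Abban, H. and Zhuang, Z. {\em K-stability of Fano varieties via admissible flags} Forum Math. Pi 10 (2022)
\bibitem{BBJ} Berman, R., Boucksom, S. and Jonsson, M. {\em A variational approach to the Yau-Tian-Donaldson conjecture} Jour. Amer. Math. Soc. 34 (2021)
\bibitem{B} Berwald, L. {\em Verallgemeinerung eines Mittelwertsatzes von J. Favard f\"ur positive konkave Funktionen} Acta Math. 79 (1947)
\bibitem{BJ} Blum, H. and Jonsson, M. {\em Thresholds, valuations, and K-stability} Advances Math. 365 (2020)
\bibitem{BC} Boucksom, S. and Chen, H. {\em Okounkov bodies of filtered linear series} Compositio Math. 147 (2011)
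\bibitem{CDS} Chen, X-X., Donaldson, S. and Sun, S. {\em K\"ahler-Einstein metrics on Fano manifolds, I--III} Jour. Amer. Math. Soc. 28 (2015)
\bibitem{DR} Dervan, R. and Reboulet, R. {\em Arcs, stability of pairs and the Mabuchi functional} arXiv:2409.13617
\bibitem{D3} Donaldson, S. {\em Lower bounds on the Calabi functional} Jour. Differential Geometry 70 (2005)
\bibitem{D1} Donaldson, S. {\em Stability, birational transformations and the K\"ahler-Einstein problem} arXiv:1007.4220
\bibitem{D2} Donaldson, S. {\em b-Stability and blow-ups} Proc. Edinburgh Math. Soc. 57 (2014)
\bibitem{F} Fujita, K. {\em A valuative criterion for uniform K-stability of $\bQ$-Fano varieties} Jour. Reine Angew. Math. 751 (2019)
\bibitem{KK} Kaveh, K. and Khovanskii, A. {\em Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory} Ann. Math. 176 (2012)
\bibitem{K} Koll\'ar, J. {\em Effective base point freeness} Math. Annalen 296 (1993)
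\bibitem{Laz} Lazarsfeld, R. {\em Positivity in algebraic geometry, I and II} Springer 2004
\bibitem{Li} Li, C. {\em K-semistability is equivariant volume minimization} Duke Math. Jour. 166 (2017)
\bibitem{LWX} Li, C., Wang, X. and Xu, C. {\em Algebraicity of the metric tangent cones and equivariant K-stability} Jour. Amer. Math. Soc. 34 (2021)
\bibitem{Liu} Liu, J. {\em Disproof of the Yau-Tian-Donaldson conjecture} arXiv:2608.19301
\bibitem{Sz} Sz\'ekelyhidi, G. {\em Filtrations and test-configurations} (with an appendix by S. Boucksom) Math. Annalen 362 (2015)
\bibitem{Ti} Tian, G. {\em K-stability and K\"ahler-Einstein metrics} Comm. Pure Appl. Math. 68 (2015)
\bibitem{Tr} Trusiani, A. {\em A solution to the Yau-Tian-Donaldson conjecture through special Fujita approximations} (with an appendix by S. Boucksom) arXiv:2605.30063
\bibitem{W} Wang, X. {\em Height and GIT weight} Math. Research Letters 19 (2012)
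\bibitem{XZ} Xu, C. and Zhuang, Z. {\em Uniqueness of the minimizer of the normalized volume function} Cambridge Jour. Math. 9 (2021)
\bibitem{Z} Zhuang, Z. {\em Product theorem for K-stability} Advances Math. 371 (2020)
\end{thebibliography}
\end{document}
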